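# On the Binding of Moving N-Particle Clusters on a Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the binding energy of $N$ lattice particles with positive definite pair attractions is smallest at total quasi-momentum zero, and that a bound cluster is heavier than the sum of its bound fragments. For the attractive Bose–Hubbard model in dimension $d\ge3$, we show that at the coupling where $N$ bosons at rest just fail to bind, they bind at every non-zero quasi-momentum. This extends the threshold effect of Albeverio, Lakaev, Makarov and Muminov from two bosons to any number.

## 1. Introduction

A translation-invariant system of $N$ quantum particles on $\mathbb Z^d$ *binds* at total quasi-momentum $K$ if its fiber Hamiltonian $H(K)$ has spectrum below its essential spectrum. The distance $\Delta(K)$ between the bottoms of the two is the *binding energy*. The system is *critical* if it does not bind at $K=0$, but does so after an arbitrarily small increase of the attraction. In the continuum, Galilei invariance makes $\Delta$ independent of $K$ and makes masses additive. Both properties fail on a lattice, a point stressed by Mattis [Mat86] and Mogilner [Mog91].

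For two particles, motion is known to favor binding, see [GS97, ALMM06]. The sharpest form of this statement is the *threshold effect* of Albeverio, Lakaev, Makarov and Muminov [ALMM06]: a critical pair in $d\ge3$ binds at every $K\neq0$. The proof multiplies a wave function at rest by a plane wave.

We study the corresponding problem for $N\ge3$, which to our knowledge has remained open. The plane wave argument only compares the cluster with $N$ free particles. The essential spectrum, however, may begin with moving bound fragments. Their dispersion relations are unknown, and they profit from the motion too. In fact, $\Delta(K)\ge\Delta(0)$ can fail for three identical particles with a pointwise attractive potential (Example 2.4).

We show that attraction in momentum space is sufficient, for all $N$ and $d$. This covers the on-site interaction of the Bose–Hubbard model, whose $N$-particle bound states are known as quantum lattice solitons [SEG94]. For that model we also prove the threshold effect for every $N$.

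Earlier work on three particles includes the Efimov effect [Lak93, ALM04], an isolated band in $d=1,2$ [LDK16], and the strong coupling regime, see [Dol26] for a recent study. For general $N$, Kholmatov and Muminov [KM18] describe the essential spectrum and give sufficient conditions for binding at all $K$.

Our main tool is a correlation inequality for the Feynman–Kac integrals of $H(K)$. Its proof adapts Ginibre's duplication argument [Gin70], whose Gaussian version is due to Fröhlich and Park [FP78]. We pass from integrals to spectra by positivity in momentum space, as in [Far72, Frö73]. Expanding a Lévy process integral into characters at fixed total momentum is the technique used for Nelson-type semigroups in [HH24]. There it gives positivity of one integral, whereas we apply it to a covariance.

## 2. Main Results on Lattice Clusters

We introduce the fiber Hamiltonians (Section 2.1), their thresholds (Section 2.2) and the cone of admissible potentials (Section 2.3). We then state the main results (Section 2.4) and the Feynman–Kac formula (Section 2.5). The main proofs are in Section 3.

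### 2.1. Fiber Hamiltonians

Let $d\ge1$ and $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. All tori carry normalized Haar measure. Particle $j\in\{1,\dots,N\}$ has hopping rates $t_j:\mathbb Z^d\setminus\{0\}\to[0,\infty)$, which are even, finitely supported, and positive on the unit vectors $e_1,\dots,e_d$. A *potential* is a family $v=(v_{ij})_{i<j}$ of real even functions on $\mathbb Z^d$ vanishing at infinity. The Hamiltonian is
$$H=\sum_j\varepsilon_j(p_j)-V,\qquad \varepsilon_j(p)=\sum_z t_j(z)(1-\cos p\cdot z),\qquad V=\sum_{i<j}v_{ij}(x_i-x_j).$$

The relative coordinates $y_j=x_j-x_N$ range over $\mathbb Y=(\mathbb Z^d)^{N-1}$. Let $z^{(j)}\in\mathbb Y$ be the change of $y$ when particle $j$ jumps by $z$, so that $z^{(N)}=-(z,\dots,z)$. Acting on $e^{iK\cdot x_N}f(y)$, the operator $H$ gives the bounded selfadjoint operator on $\ell^2(\mathbb Y)$
$$(H(K;v)f)(y)=\sum_{j,z}t_j(z)\Big(f(y)-e^{i\delta_{jN}K\cdot z}f(y+z^{(j)})\Big)-V(y)f(y).$$
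We write
$$E(K;v)=\inf\sigma(H(K;v)),\qquad Z_T(K;v)=\langle\delta_0,e^{-TH(K;v)}\delta_0\rangle>0,$$
and omit $v$ when it is fixed.

### 2.2. Clusters and Thresholds

A subscript $A$ refers to the subsystem $A\subset\{1,\dots,N\}$. For a single particle, $E_{\{j\}}=\varepsilon_j$ and $Z_{\{j\},T}=e^{-T\varepsilon_j}$.

Given a partition $\mathcal A=\{A_1,\dots,A_r\}$, let $v^{\mathcal A}$ be $v$ with all interactions between different clusters removed. Decomposing with respect to the cluster momenta gives
$$E(K;v^{\mathcal A})=\min_{\sum q_s=K}\sum_sE_{A_s}(q_s),\qquad Z_T(K;v^{\mathcal A})=\int_{\sum q_s=K}\prod_sZ_{A_s,T}(q_s)\,dq.\tag{2.1}$$
The lattice HVZ theorem, see [KM18] or Appendix A, states that
$$\Sigma(K):=\min_{|\mathcal A|=2}E(K;v^{\mathcal A})=\inf\sigma_{\rm ess}(H(K;v)).\tag{2.2}$$
Thus $\Delta(K)=\Sigma(K)-E(K)\ge0$. These quantities are continuous in $K$ and $v$. We call a system *bound* if $\Delta(0)>0$. Single particles count as bound.

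### 2.3. The Cone of Positive Definite Potentials

We write $v\in\mathcal P$ if, for all $i<j$,
$$v_{ij}(x)=\int_{\mathbb T^d}\cos(q\cdot x)\,\hat v_{ij}(q)\,dq\qquad\text{with even }\ 0\le\hat v_{ij}\in L^1(\mathbb T^d).$$
Examples are on-site, lattice Yukawa and, for $d\ge3$, lattice Coulomb attractions.

**Lemma 2.1.** *Let $v,w\in\mathcal P$.*

(a) $E(K;v)=-\lim_{T\to\infty}T^{-1}\log Z_T(K;v)$.

(b) $E(K;v+w)\le E(K;v)$.

(c) *If $\Delta(K)>0$, then $E(K)$ is a simple eigenvalue. Its eigenvector $f_K$ can be chosen strictly positive in momentum space, and so $f_K(0)\ne0$.*

*Proof.* The Fourier transform identifies $\ell^2(\mathbb Y)$ with $L^2$ of $\{p:\sum_jp_j=K\}$ and maps $\delta_0$ to the constant $1$. The kinetic energy becomes a multiplication operator. The potential becomes $\sum_{i<j}\int\hat v_{ij}(q)\tau_{ij}(q)\,dq$, where $\tau_{ij}(q)$ shifts $(p_i,p_j)$ by $(q,-q)$.

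By the Dyson series, $e^{-TH(K)}$ preserves positivity and $Z_T(K;v+w)\ge Z_T(K;v)$. For the dense set of bounded $\psi$, we get $\langle\psi,e^{-TH(K)}\psi\rangle\le\|\psi\|_\infty^2Z_T(K)$. The spectral theorem now gives (a) and (b).

In (c), the pairs with $v_{ij}\ne0$ form a connected graph, since otherwise $\Delta(K)=0$. Let $\psi\ge0$ be an eigenvector and $S=\{\psi>0\}$. By the eigenvalue equation, $S$ is invariant up to null sets under $\tau_{ij}(q)$ for almost every $q$ with $\hat v_{ij}(q)>0$. A closed subgroup of $\mathbb T^d$ of positive measure is all of $\mathbb T^d$. By connectedness of the graph, $S$ is therefore invariant under all translations, and has full measure.

The positive and negative parts of a real ground state are ground states or zero. Hence every real ground state has a strict sign, which proves (c). ∎

### 2.4. Binding in Motion

**Theorem 1.** *Let $N\ge2$ and $v\in\mathcal P$.*

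(i) *For every $K\in\mathbb T^d$,*
$$\Delta(K)\ \ge\ \Delta(0)\ \ge\ \min_{\emptyset\ne A\subsetneq\{1,\dots,N\}}\ \sum_{i\in A,\,j\notin A}|E_{\{i,j\}}(0)|.$$

(ii) *If the system is bound, then $E(K)$ is a simple isolated eigenvalue, analytic on all of $\mathbb T^d$, and $\Delta(K)>\Delta(0)$ for $K\ne0$. The Hessian of $E$ at $0$ is positive definite. We call its inverse $M$ the mass.*

(iii) *If the system is bound and $\{A_1,\dots,A_r\}$ is a partition into $r\ge2$ bound clusters, then $M-\sum_sM_{A_s}$ is positive definite.*

The *Bose–Hubbard model* is the case
$$\varepsilon_j(p)=\varepsilon(p)=2\sum_{a=1}^d(1-\cos p_a),\qquad v_{ij}(x)=U\delta_{x,0},\quad U\ge0.$$
Here a subscript denotes the particle number. The eigenvector in Lemma 2.1(c) is permutation invariant by uniqueness, so it is a bosonic state. Put
$$\mathcal E_N=E_N(0)\le0,\qquad U_N=\sup\{U\ge0:\mathcal E_N=0\}.$$
Then $\mathcal E_N=0$ exactly when $U\le U_N$. We have $U_1=\infty$ and $U_2<\infty$, with $U_2=0$ if $d\le2$.

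**Theorem 2.** *In the Bose–Hubbard model, let $N\ge2$.*

(i) *The system is bound if and only if $U>U_N$. For all $U$ and $K$,*
$$\Delta_N(K)\ \ge\ \Delta_N(0)=\mathcal E_{N-1}-\mathcal E_N\ \ge\ \max\Big\{\frac{|\mathcal E_N|}{N-1},\ (N-1)|\mathcal E_2|\Big\}.$$

(ii) *If $d\ge3$, then $U_2>U_3>U_4>\dots>0$.*

(iii) *If $d\ge3$ and $U=U_N$, then $\Delta_N(0)=0$ and $\Delta_N(K)>0$ for every $K\ne0$.*

**Remark 2.2.** We compare these statements with the literature.

- For $N=2$, Theorem 2(iii) is contained in [ALMM06].
- We claim no novelty for mere existence of bound states when all pairs bind, as in $d\le2$, see [LDK16, KM18]. Theorem 2 also covers $U_N\le U<U_2$, where no pair at rest binds.
- For a partition into single particles, Theorem 1(iii) is the excess mass phenomenon of [Mat86, Mog91]. The new point is that the fragments may be composite.
- Up to normalization, the numbers $-\mathcal E_N$ are the moment Lyapunov exponents of the parabolic Anderson model, and their convexity in $N$ is known [CM94]. The strict ordering in Theorem 2(ii) is conjectured, with partial results, in [GdH07]. We need it as a step towards (iii).

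**Remark 2.3.** By continuity, for each $K\neq0$ the bound state in Theorem 2(iii) persists for some $U<U_N$. Thus, for every $N$, there are clusters that exist only in motion. We prove this critical statement for the Bose–Hubbard model only, not for all $v\in\mathcal P$.

**Example 2.4.** The assumption $v\in\mathcal P$ cannot be replaced by $v_{ij}\ge0$. Take $d=1$, $N=3$, $\varepsilon_j=\varepsilon$ and $v_{ij}=g\phi$, where $\phi(\pm1)=\phi(\pm3)=2$, $\phi(\pm2)=1$, and $\phi=0$ elsewhere. As $g\to\infty$, the quantity $E+\max V$ tends to the lowest eigenvalue of the kinetic energy compressed to the maximizers of $V$.

For a pair, no two maximizers are adjacent. Hence $\Sigma(K)=-2g+4+o(1)$.

For the triple, the three distances cannot all be odd. So $\max V=5g$, attained when the consecutive gaps are $(1,1)$, $(1,2)$ or $(2,1)$. Moving the right, middle and left particle one step to the right runs through these configurations cyclically. For each ordering of the particles, the compression is thus a three-site ring with flux $K$. For $|K|\le\pi$ this gives $E(K)=-5g+6-2\cos(K/3)+o(1)$, and
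$$\Delta(K)-\Delta(0)\longrightarrow-2\big(1-\cos(K/3)\big)<0\qquad(K\neq0).$$

### 2.5. The Feynman–Kac Formula

Let $X=(X_1,\dots,X_N)$ consist of independent continuous-time random walks with jump rates $t_j$, all started at $0$. Set
$$I=\mathbf 1\{X_1(T)=\dots=X_N(T)\},\qquad L_v=\int_0^TV(X(s))\,ds.$$
The Feynman–Kac formula and the symmetry $X\mapsto-X$ give
$$Z_T(K;v)=\mathbb E\big[\cos(K\cdot X_N(T))\,I\,e^{L_v}\big].\tag{2.3}$$
For $v\in\mathcal P$, Lemma 2.1(a) implies $E(K)\ge E(0)$. Together with (2.1), this yields
$$E(0;v^{\mathcal A})=\sum_sE_{A_s}(0).\tag{2.4}$$

## 3. Correlation Inequalities for Fiber Semigroups

The argument has three parts.

1. In Section 3.1 we show that the momentum factor in (2.3) is positively correlated with the interaction.
2. In Section 3.2 we compare exponential rates in this inequality and obtain Theorem 1.
3. In Section 3.3 we treat critical systems. There the exponential rates may agree, and we compare polynomial prefactors instead.

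Constants $c,C>0$ may change from line to line and never depend on $T$.

### 3.1. An Inequality of Ginibre Type

Call $\ell(X)=\sum_{l=1}^nk_l\cdot X(s_l)$, with $k_l\in\mathbb R^{dN}$ and $s_l\in[0,T]$, a *linear functional*. Let $\mathcal C$ be the set of mixtures $\int\cos\ell(X)\,m(d\ell)$, where $m$ is a finite positive measure on the parameters $(n,k,s)$.

The identity $2\cos a\cos b=\cos(a+b)+\cos(a-b)$ shows that $\mathcal C$ is closed under products, and that total masses multiply. Hence $\mathcal C$ is also closed under exponentiation. It contains $\cos(K\cdot X_N(T))$ and $L_v$ for $v\in\mathcal P$. By Fourier inversion it contains $I$.

**Proposition 3.** *For $F,G,R\in\mathcal C$,*
$$\mathbb E[FGe^R]\,\mathbb E[e^R]\ \ge\ \mathbb E[Fe^R]\,\mathbb E[Ge^R].$$
*The same holds with $e^R$ replaced by $Ie^R$.*

*Proof.* *Step 1.* We construct two independent copies of $X$. This process is compound Poisson with a symmetric jump measure $\nu$. Let $(s_l,\zeta_l)$ be the points of a Poisson process of intensity $2\,ds\otimes\nu$. Let $\sigma_l,\sigma_l'$ be independent fair signs, and set
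$$S(s)=\tfrac12\sum_{s_l\le s}\sigma_l\zeta_l,\qquad S'(s)=\tfrac12\sum_{s_l\le s}\sigma'_l\zeta_l.$$
Each point gives a jump $\sigma_l\zeta_l$ to $S+S'$ if $\sigma_l=\sigma_l'$, and to $S-S'$ otherwise. By Poisson thinning and the symmetry of $\nu$, the processes $X=S+S'$ and $X'=S-S'$ are independent and have the required law.

Given the Poisson points, $S$ and $S'$ are independent and identically distributed. Consequently
$$\mathbb E[\Phi(S)\Phi(S')]\ge0\tag{3.1}$$
for every bounded real functional $\Phi$.

*Step 2.* For a linear functional $\ell$,
$$\cos\ell(X)+\cos\ell(X')=2\cos\ell(S)\cos\ell(S'),$$
$$\cos\ell(X)-\cos\ell(X')=-2\sin\ell(S)\sin\ell(S').$$
Let primes on $F,G,R$ denote evaluation at $X'$. Twice the difference of the two sides of the claimed inequality equals
$$\sum_{n\ge0}\frac1{n!}\,\mathbb E\big[(F-F')(G-G')(R+R')^n\big].$$
The two minus signs cancel. Each term is therefore a positive mixture of expectations of the form (3.1), and is non-negative.

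For the last assertion, replace $R$ by $R+\lambda I$, multiply both sides by $e^{-2\lambda}$, and let $\lambda\to\infty$. ∎

**Corollary 4.** *For $u,v,w\in\mathcal P$ and $K\in\mathbb T^d$,*
$$Z_T(K;u+v+w)\,Z_T(0;u)\ \ge\ Z_T(0;u+v)\,Z_T(K;u+w),\tag{3.2}$$
$$Z_T(K;v)\ \ge\ e^{-T\varepsilon_N(K)}Z_T(0;v),\tag{3.3}$$
$$E(K;u+w)-E(K;u+v+w)\ \ge\ E(0;u)-E(0;u+v).\tag{3.4}$$

*Proof.* For (3.2), use the weight $Ie^{L_u}$ with $F=e^{L_v}$ and $G=e^{L_w}\cos(K\cdot X_N(T))$. For (3.3), use $R=0$, $F=Ie^{L_v}$ and $G=\cos(K\cdot X_N(T))$. Lemma 2.1(a) turns (3.2) into (3.4). ∎

At $K=0$, a related bound of many-particle integrals by pair integrals was obtained for Brownian motions in [CSZ23], from the Gaussian correlation inequality.

### 3.2. Bound Systems

**Proof of Theorem 1.**

*Step 1.* We prove (i). Let $w\in\mathcal P$ and let $\mathcal A$ have two clusters. Lemma 2.1(b), followed by (3.4) for the triple $(v^{\mathcal A},\,v-v^{\mathcal A},\,w^{\mathcal A})$, gives
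$$\begin{aligned}E(K;v^{\mathcal A}+w^{\mathcal A})-E(K;v+w)&\ge E(K;v^{\mathcal A}+w^{\mathcal A})-E(K;v+w^{\mathcal A})\\&\ge E(0;v^{\mathcal A})-E(0;v).\end{aligned}$$
Minimizing over $\mathcal A$, we find
$$\Delta(K;v+w)\ge\Delta(0;v).\tag{3.5}$$
The case $w=0$ is the first inequality in (i).

For the second, pass from $v^{\mathcal A}$ to $v$ by adding one pair $\{i,j\}$ at a time. By (3.4) with $u=0$, and by (2.4), each addition lowers the energy by at least $|E_{\{i,j\}}(0)|$.

*Step 2.* From now on, let the system be bound. By Step 1, Lemma 2.1(c) and analytic perturbation theory, $E(K)$ is simple, isolated and analytic. Its normalized eigenvector satisfies $\inf_K|f_K(0)|>0$ by compactness. We claim that
$$E(K)-E(0)\ge c\sum_{a=1}^d(1-\cos K_a).\tag{3.6}$$

The Perron–Frobenius theorem in position space allows us to take $f_0>0$ pointwise. Writing $f_K=f_0g$ and using the eigenvalue equation for $f_0$, we get
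$$E(K)-E(0)=\frac12\sum_{j,z,y}t_j(z)f_0(y)f_0(y+z^{(j)})\,\big|g(y)-e^{i\delta_{jN}K\cdot z}g(y+z^{(j)})\big|^2.$$
Start at $y=0$ and move the particles $1,\dots,N$ by $e_a$, one after the other. This is a closed path in $\mathbb Y$. The $N$ differences along it add up to $(1-e^{iK_a})g(0)$. Keeping only these terms and applying the Cauchy–Schwarz inequality proves (3.6). In particular, the Hessian is positive definite.

*Step 3.* Fix a partition $\mathcal A$ with $r\ge2$ clusters. Put
$$v_\lambda=v^{\mathcal A}+\lambda(v-v^{\mathcal A}),\qquad b_\lambda(K)=E(K;v_\lambda)-E(0;v_\lambda).$$
By (3.4) with $w=0$, the function $b_\lambda(K)$ is non-increasing in $\lambda\ge0$. We claim that
$$b_\lambda(K)\le C\lambda^{-1/2}|K|^2\qquad(\lambda\ge1).\tag{3.7}$$

Since the system is bound, two particles in different clusters interact. After relabeling, they are $i$ and $N$. Every $v_{jk}$ is maximal at $0$. Moreover, $v_{iN}(x)\le v_{iN}(0)-c$ for $x\ne0$, because $\hat v_{iN}$ is a non-zero integrable function. The interaction $V'$ between the clusters thus satisfies $V'(y)\le V'(0)-c\mathbf 1\{y_i\ne0\}$.

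Let $f$ be the positive normalized ground state of $H(0;v_\lambda)$, which exists by (3.5). Comparing its energy with that of $\delta_0$ gives $\|\mathbf 1\{y_i\ne0\}f\|^2\le C/\lambda$. Every jump of particle $N$ changes $y_i$. Using $f$ as a trial state for $H(K;v_\lambda)$, we obtain
$$b_\lambda(K)\le\sum_zt_N(z)(1-\cos K\cdot z)\,\langle f,f(\cdot+z^{(N)})\rangle\le2\varepsilon_N(K)\,\|\mathbf 1\{y_i\ne0\}f\|.$$
This proves (3.7).

*Step 4.* We prove the strict inequalities. By continuity and (3.5), there is $\lambda_0\in(0,1)$ such that $v_\lambda$ is bound for all $\lambda>\lambda_0$. Let $M_\lambda$ be its mass.

Fix $K\ne0$ and $\xi\in\mathbb R^d\setminus\{0\}$. On $(\lambda_0,\infty)$, both $b_\lambda(K)$ and $\xi\cdot M_\lambda^{-1}\xi$ are analytic and non-increasing in $\lambda$. They are positive by (3.6) and tend to zero by (3.7). Hence they are strictly decreasing there.

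If $\mathcal A$ attains the minimum in (2.2) at $K$, we conclude that
$$\Delta(K)-\Delta(0)\ge b_0(K)-b_1(K)>0.$$
This completes (ii).

For (iii), let $\mathcal A$ be the given partition and $\bar M=\sum_sM_{A_s}$. Choosing $q_s=M_{A_s}\bar M^{-1}K$ in (2.1) and using (2.4) gives
$$b_\lambda(K)\le b_0(K)\le\tfrac12K\cdot\bar M^{-1}K+O(|K|^3).$$
For any $\lambda\in(\lambda_0,1)$, we thus have $M^{-1}<M_\lambda^{-1}\le\bar M^{-1}$. Inverting proves (iii). ∎

### 3.3. Critical Systems

We now restrict to the Bose–Hubbard model and write $v$ for its potential. The next result distinguishes subcritical from critical systems by the decay of $Z_T$. Its proof is in Appendix A.

**Proposition 5.** *Let $d\ge3$. Then $U_N>0$ for all $N$, and the following hold.*

(a) *If all clusters of $\mathcal A$ have at most $n$ particles and $U<U_n$, then $Z_T(0;v^{\mathcal A})\le CT^{-d(N-1)/2}$.*

(b) *If $U=U_N<U_{N-1}$, then there is no $\alpha>1/2$ for which $Z_T(0;v)=O(T^{-\alpha})$ as $T\to\infty$.*

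We also use the lattice Efimov effect [Lak93, ALM04]: *if $d=3$ and $U=U_2$, then the three-particle operator $H(0)$ has infinitely many negative eigenvalues.* Only the existence of one is needed.

**Proof of Theorem 2.**

*Step 1.* We prove (i). Consider $n+1$ particles, with $n\ge2$, and split $v=u+w'+w''+w^*$ as follows:

- $u$ contains the pairs within $\{1,\dots,n-1\}$;
- $w'$ and $w''$ contain the pairs joining this set to $n$ and to $n+1$, respectively;
- $w^*$ is the pair $\{n,n+1\}$.

By (3.4) and (2.4),
$$\mathcal E_n-E(0;u+w'+w'')\ge\mathcal E_{n-1}-\mathcal E_n,\qquad E(0;u+w'+w'')-\mathcal E_{n+1}\ge|\mathcal E_2|.$$
The differences $\gamma_n=\mathcal E_{n-1}-\mathcal E_n$ therefore satisfy $\gamma_{n+1}\ge\gamma_n+|\mathcal E_2|$, with $\gamma_2=|\mathcal E_2|$. Hence
$$\gamma_N\ge(N-1)|\mathcal E_2|,\qquad |\mathcal E_N|=\sum_{n=2}^N\gamma_n\le(N-1)\gamma_N.$$

In particular, $\mathcal E_n$ is concave in $n$. So $\mathcal E_a+\mathcal E_{N-a}$, for $1\le a\le N-1$, is smallest at $a=1$, and $\Delta_N(0)=\gamma_N$. This is positive exactly when $\mathcal E_N<0$. Theorem 1(i) completes the proof of (i). We also see that $U_N$ is non-increasing in $N$.

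*Step 2.* We prove (ii) by induction, starting from $U_2<U_1$. Suppose that $U_n<U_{n-1}$ and set $U=U_n$. By continuity in $U$, it suffices to show that $\mathcal E_{n+1}<0$. Assume instead that $\mathcal E_{n+1}=0$.

Let $z_T=Z_{n,T}(0)$ be the quantity for $n$ particles. We keep the splitting of Step 1. By (2.1) and (3.3), for $T\ge1$,
$$Z_T(0;u+w')=\int Z_{n,T}(q)\,e^{-T\varepsilon(q)}\,dq\ \ge\ z_T\int e^{-2T\varepsilon(q)}\,dq\ \ge\ cT^{-d/2}z_T.$$
The same holds with $w''$ in place of $w'$. By our assumption and Lemma 2.1(b), both $Z_T(0;v)$ and $Z_T(0;u+w'+w'')$ are at most $1$.

If $n\ge3$, then (3.2) and Proposition 5(a) give
$$(cT^{-d/2}z_T)^2\le Z_T(0;u+w'+w'')\,Z_T(0;u)\le CT^{-dn/2}.$$
Thus $z_T\le CT^{-d(n-2)/4}\le CT^{-3/4}$, contradicting Proposition 5(b).

If $n=2$, then $u=0$ and the three pairs are equivalent. Two applications of (3.2) give
$$(cT^{-d/2}z_T)^3\le Z_T(0;v)\,Z_T(0;0)^2\le CT^{-2d}.$$
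Thus $z_T\le CT^{-d/6}$, contradicting Proposition 5(b) when $d\ge4$. The remaining case $n=2$, $d=3$ is covered by the Efimov effect.

*Step 3.* We turn to (iii). Let $U=U_N$ and $K\ne0$. By (i), $\Delta_N(0)=0$. Assume that also $\Delta_N(K)=0$. Then there are a partition $\mathcal A$ into $r\ge2$ clusters and momenta $k_s$ such that
$$E_N(K)=\sum_{s=1}^rE_{A_s}(k_s),\qquad\sum_sk_s=K.\tag{3.8}$$
Choose such a representation with $r$ maximal. Each $A_s$ is then a single particle or satisfies $\Delta_{A_s}(k_s)>0$, since otherwise it could be split further.

We first exclude $r=N$. In this case
$$\theta=\frac1{Nd}\sum_{j,a}\cos k_{j,a}<1,$$
because $K\neq0$. Choose $U'>U$ with $\theta U'<U$. Let $f$ be the positive normalized ground state at momentum $0$ and coupling $U'$. Write $H_0=H(0;0)$ and $V=UW$. Since the energy of $f$ is negative,
$$0\le\langle f,H_0f\rangle<U'\langle f,Wf\rangle.$$

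By uniqueness, $f$ is invariant under permutations of particles and of coordinate axes. So all the numbers $\|f(\cdot+e_a^{(j)})-f\|^2$ equal $\langle f,H_0f\rangle/(Nd)$. The trial state $e^{i\sum_{j<N}k_j\cdot y_j}f(y)$ now gives
$$E_N(K)\le\sum_j\varepsilon(k_j)+\theta\langle f,H_0f\rangle-U\langle f,Wf\rangle<\sum_j\varepsilon(k_j).$$
This contradicts (3.8).

*Step 4.* It remains to exclude $2\le r<N$. By Lemma 2.1(c) and perturbation theory, each $E_{A_s}$ is analytic near $k_s$, and there $Z_{A_s,T}(q)\ge ce^{-TE_{A_s}(q)}$.

On the set $\{\sum_sq_s=K\}$, we have
$$\sum_sE_{A_s}(q_s)\ge E(K;v^{\mathcal A})\ge E_N(K).$$
By (3.8), the left side is minimal at $q=k$. It is therefore at most $E_N(K)+C|q-k|^2$ nearby. The integral in (2.1) has dimension $d(r-1)$, so
$$Z_T(K;v^{\mathcal A})\ge c\,T^{-d(r-1)/2}\,e^{-TE_N(K)}\qquad(T\ge1).$$

On the other hand, $Z_T(K;v)\le e^{-TE_N(K)}$. Step 2 gives $U<U_{N-1}$, so Proposition 5(a) applies to $\mathcal A$. Inserting these three bounds into (3.2), we arrive at
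$$Z_T(0;v)\ \le\ \frac{Z_T(K;v)\,Z_T(0;v^{\mathcal A})}{Z_T(K;v^{\mathcal A})}\ \le\ CT^{-d(N-r)/2}\ \le\ CT^{-3/2}.$$
This contradicts Proposition 5(b) and finishes the proof. ∎

## Appendix A. Localization and Birman–Schwinger Estimates

Put $D=d(N-1)$. We use a Ruelle–Simon partition of unity [CFKS87, Chapter 3]. It consists of smooth functions $\chi_{\mathcal A}$ on $\mathbb R^D$, indexed by the two-cluster partitions, with $\sum\chi_{\mathcal A}^2=1$. For $|y|\ge1$ they are homogeneous of degree zero, and on the support of $\chi_{\mathcal A}$ the two clusters are at distance at least $c|y|$.

For fixed $y'$, we have $\chi_{\mathcal A}(y+y')-\chi_{\mathcal A}(y)\to0$ as $|y|\to\infty$. Hence $\chi_{\mathcal A}$ has a compact commutator with every norm limit of bounded finite-range operators on $\ell^2(\mathbb Y)$.

**Proof of (2.2).** Up to a compact operator, $H(K;v)$ equals $\sum\chi_{\mathcal A}H(K;v^{\mathcal A})\chi_{\mathcal A}$, which is at least $\Sigma(K)$. Conversely, take approximate eigenvectors of $H(K;v^{\mathcal A})$ and translate the cluster not containing $N$ to infinity. This gives a Weyl sequence for $H(K;v)$. ∎

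**Proof of Proposition 5.** Let $W(y)$ count the coinciding pairs that lie in a common cluster of a given partition, which may be the trivial one. The operator of interest is $h=H_0-UW$. For $\eta\ge0$, define the non-negative symmetric kernels
$$G_\eta=\int_0^\infty e^{-T(H_0+\eta)}\,dT,\qquad B_\eta=W^{1/2}G_\eta W^{1/2}.$$
Let $\|\cdot\|$ be the operator norm on $\ell^2$, and let $\|\cdot\|_\infty$ be the supremum of the row sums. Let $\|\cdot\|_*$ be the same supremum with the weight $(1+|y-y'|)^{1/2}$.

*Step 1.* Let $Y$ be the random walk generated by $-H_0$. Since $d\ge3$, we have $\mathbb E_yW(Y_T)\le C(1+T)^{-3/2}$ uniformly in $y$. Hölder's inequality with exponents $9/8$ and $9$ gives
$$\mathbb E_y\big[W(Y_T)(1+|Y_T-y|)^{1/2}\big]\le C(1+T)^{-4/3+1/4},$$
which is integrable in $T$. Integration and the Schur test yield
$$\|B_0\|_*<\infty,\qquad\|B_0-B_\eta\|\le C\sqrt\eta.\tag{A.1}$$

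By the Birman–Schwinger principle, $h\ge0$ if and only if $U\|B_0\|\le1$. For the trivial partition this gives $U_N=1/\|B_0\|>0$. If all clusters have at most $n$ particles, then (2.4) gives $\|B_0\|\le1/U_n$.

*Step 2.* We show that $\rho:=\lim_m\|B_0^m\|_\infty^{1/m}\le\|B_0\|$, by an argument of Hulanicki and Barnes [Hul72, Bar87]. The weight is subadditive, so
$$\|B_0^m\|_*\le\|B_0\|_*\sum_{l=0}^{m-1}\|B_0^l\|_\infty\|B_0^{m-1-l}\|_\infty.$$
Thus $\limsup_m\|B_0^m\|_*^{1/m}\le\rho$. Splitting each row at distance $R\ge1$ gives
$$\|B_0^m\|_\infty\le CR^{D/2}\|B_0\|^m+R^{-1/2}\|B_0^m\|_*.$$
With $R=e^{\delta m}$, we get $\rho\le\max\{e^{\delta D/2}\|B_0\|,\,e^{-\delta/2}\rho\}$ for every $\delta>0$. The claim follows.

*Step 3.* We prove (a). Here $U\|B_0\|<1$, and so $h\ge cH_0$. By the Dyson series and Step 2,
$$\|e^{-Th}\delta_0\|_1\le1+\sum_{m\ge1}U^m\big(G_0W^{1/2}B_0^{m-1}W^{1/2}\mathbf 1\big)(0)\le C,$$
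uniformly in $T$. For this moment bound, see also [GdH07].

We conclude by Nash's argument [Nas58]. On $\mathbb Y\cong\mathbb Z^D$, one has
$$\|f\|_2^{2+4/D}\le C\langle f,H_0f\rangle\|f\|_1^{4/D}.$$
Hence $\zeta(T)=\|e^{-Th}\delta_0\|_2^2$ satisfies $\zeta'\le-c\,\zeta^{1+2/D}$. It follows that $Z_{2T}(0;v^{\mathcal A})=\zeta(T)\le CT^{-D/2}$.

*Step 4.* We prove (b). Now $W$ counts all coinciding pairs and $U\|B_0\|=1$. Let $B_0^{\mathcal A}$ be the corresponding operator for a two-cluster partition $\mathcal A$.

By (A.1), $B_0$ is a norm limit of finite-range operators. Also, $\chi_{\mathcal A}(B_0-B_0^{\mathcal A})\chi_{\mathcal A}$ has finite rank. Up to a compact operator, $B_0$ therefore equals
$$\sum_{\mathcal A}\chi_{\mathcal A}B_0^{\mathcal A}\chi_{\mathcal A}\ \le\ \frac1{U_{N-1}}\ <\ \frac1U.$$
So $1/U$ is an eigenvalue of $B_0$, with a normalized eigenvector $\varphi\ge0$. The kernel of $B_0$ is strictly positive on the support of $W$, whence $\varphi(0)>0$.

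For $\eta>0$, the operator $1-UB_\eta$ is positive and invertible. The resolvent identity, the Cauchy–Schwarz inequality and (A.1) give
$$\begin{aligned}1+UW(0)\int_0^\infty e^{-\eta T}Z_T(0;v)\,dT&=\langle\delta_0,(1-UB_\eta)^{-1}\delta_0\rangle\\&\ge\frac{\varphi(0)^2}{\langle\varphi,(1-UB_\eta)\varphi\rangle}\ \ge\ c\,\eta^{-1/2}.\end{aligned}$$
If $Z_T(0;v)=O(T^{-\alpha})$ for some $\alpha>1/2$, the left side would be $o(\eta^{-1/2})$ as $\eta\downarrow0$. This proves (b). ∎

## References

[ALM04] S. Albeverio, S. N. Lakaev, Z. I. Muminov. Schrödinger operators on lattices. The Efimov effect and discrete spectrum asymptotics. *Ann. Henri Poincaré* 5 (2004).

[ALMM06] S. Albeverio, S. N. Lakaev, K. A. Makarov, Z. I. Muminov. The threshold effects for the two-particle Hamiltonians on lattices. *Commun. Math. Phys.* 262 (2006).

[Bar87] B. A. Barnes. The spectrum of integral operators on Lebesgue spaces. *J. Operator Theory* 18 (1987).

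[CFKS87] H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon. *Schrödinger Operators*. Springer, 1987.

[CM94] R. A. Carmona, S. A. Molchanov. Parabolic Anderson problem and intermittency. *Mem. Amer. Math. Soc.* 108 (1994).

[CSZ23] F. Caravenna, R. Sun, N. Zygouras. The critical 2d stochastic heat flow is not a Gaussian multiplicative chaos. *Ann. Probab.* 51 (2023).

[Dol26] M. V. Dolgopolov. Effective atom-dimer bands of three-body lattice systems at strong coupling: exact critical mass ratios and a statistics-quasimomentum duality. arXiv:2609.33576.

[Far72] W. G. Faris. Invariant cones and uniqueness of the ground state for fermion systems. *J. Math. Phys.* 13 (1972).

[FP78] J. Fröhlich, Y. M. Park. Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems. *Commun. Math. Phys.* 59 (1978).

[Frö73] J. Fröhlich. On the infrared problem in a model of scalar electrons and massless, scalar bosons. *Ann. Inst. H. Poincaré A* 19 (1973).

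[GdH07] A. Greven, F. den Hollander. Phase transitions for the long-time behavior of interacting diffusions. *Ann. Probab.* 35 (2007).

[Gin70] J. Ginibre. General formulation of Griffiths' inequalities. *Commun. Math. Phys.* 16 (1970).

[GS97] G. M. Graf, D. Schenker. 2-magnon scattering in the Heisenberg model. *Ann. Inst. H. Poincaré A* 67 (1997).

[HH24] B. Hinrichs, F. Hiroshima. On the ergodicity of renormalized translation-invariant Nelson-type semigroups. arXiv preprint, 2024.

[Hul72] A. Hulanicki. On the spectrum of convolution operators on groups with polynomial growth. *Invent. Math.* 17 (1972).

[KM18] Sh. Yu. Kholmatov, Z. I. Muminov. Existence of bound states of N-body problem in an optical lattice. *J. Phys. A* 51 (2018).

[Lak93] S. N. Lakaev. On Efimov's effect in a system of three identical quantum particles. *Funct. Anal. Appl.* 27 (1993).

[LDK16] S. N. Lakaev, G. Dell'Antonio, A. M. Khalkhuzhaev. Existence of an isolated band in a system of three particles in an optical lattice. *J. Phys. A* 49 (2016).

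[Mat86] D. C. Mattis. The few-body problem on a lattice. *Rev. Mod. Phys.* 58 (1986).

[Mog91] A. I. Mogilner. Hamiltonians in solid state physics as multiparticle discrete Schrödinger operators: problems and results. *Adv. Soviet Math.* 5 (1991).

[Nas58] J. Nash. Continuity of solutions of parabolic and elliptic equations. *Amer. J. Math.* 80 (1958).

[SEG94] A. C. Scott, J. C. Eilbeck, H. Gilhøj. Quantum lattice solitons. *Physica D* 78 (1994).
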